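\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{Theo}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem*{rema}{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{A short proof of the bifurcation from Kirchhoff ellipses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hmidi and Mateu on rotating patches bifurcating from the ellipses. It requires no singular integral estimate, and it shows at the same time that the boundaries are analytic.
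\end{abstract}

\maketitle

\section{Introduction}

The vorticity $\omega$ of an ideal incompressible fluid in the plane obeys
\begin{equation}\label{euler}
\partial_t\omega+v\cdot\nabla\omega=0,\qquad
v(t,z)=\frac{i}{2\pi}\int_\CC\frac{\omega(t,\zeta)}{\overline z-\overline\zeta}\,dA(\zeta),
\end{equation}
where vectors are written as complex numbers and $dA$ is the area element. By Yudovich's theorem \cite{Y}, the characteristic function $\chi_D$ of a bounded domain generates a unique global solution. One calls $D$ a rotating patch, or a V-state, with angular velocity $\Omega$ when this solution is $\chi_{e^{it\Omega}D}$. The classical examples, due to Kirchhoff \cite{Kir}, are bounded by the ellipses
$$
\cE_Q=\Big\{w+\frac Qw\,:\,|w|=1\Big\},\qquad 0<Q<1,
$$
and have $\Omega=\frac{1-Q^2}{4}$. V-states with $m$-fold symmetry were computed by Deem and Zabusky \cite{DZ} and constructed near the disc by Burbea \cite{B}. We refer to \cite{HMV,HMW} for their regularity and global continuation, and to \cite{G,H} for recent expositions.

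The family of ellipses has bifurcation points of its own. They are determined by the numbers
$$
\mu_n(Q)\triangleq 1+Q^n-\frac{1-Q^2}{2}\,n,\qquad n\geq1,
$$
which go back to the stability analysis of Love \cite{Love}. For $m\geq3$ the function $\mu_m$ increases strictly on $[0,1]$ from $1-\frac m2$ to $2$, so it has exactly one zero $Q_m\in(0,1)$. The first branches were found numerically by Kamm \cite{Kam}. Their existence for every $m$ was proved by Hmidi and Mateu \cite{HM} with $C^{1+\alpha}$ boundaries, and by Castro, C\'ordoba and G\'omez-Serrano \cite{CCG} with analytic boundaries. Our purpose is to give a simpler proof of this result.

\begin{Theo}\label{main}
For every $m\geq3$, a curve of non-elliptical rotating patches bifurcates from the family $(\cE_Q)_{0<Q<1}$ at $Q=Q_m$. Their boundaries are real analytic, and in particular of class $C^{1+\alpha}$ for all $\alpha\in(0,1)$.
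\end{Theo}

\begin{rema}
We shall also obtain the detailed description of the branch given in \cite[Theorem 3]{HM}; see Theorem \ref{precise}. The method of \cite{HM} yields, besides the statements made there, local uniqueness in the H\"older class. We do not reprove this by-product.
\end{rema}

The proofs in \cite{HM,CCG} consist of two long parts. The first is a series of kernel estimates which establish the differentiability of the contour functional. The second is the computation of the linearized operator, followed by the study of a recurrence on Fourier coefficients in order to find its kernel and range.

We replace most of this work by one exact identity, formula \eqref{key}. It says that the velocity on a perturbed ellipse is an explicit term plus an integral of $\log(1+k)$, where $1+k$ is the ratio of a chord of the curve to the corresponding chord of the ellipse. The function $k$ is linear in the perturbation and belongs to a Banach algebra of power series in two variables. The functional is therefore analytic, because the series of the logarithm converges. Its linearization is found on replacing $\log(1+k)$ by $k$, and for a suitable unknown $g$ it is simply
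$$
g\longmapsto \im\Big\{g(w)+g(Qw)-\frac{1-Q^2}{2}\,wg'(w)\Big\}.
$$
This operator multiplies the $n$-th coefficient by $\mu_n(Q)$. As our norms are weighted sums of coefficients, the kernel and the range can be read off. Apart from Green's formula and residues, the only tool is the implicit function theorem.

Several ingredients have earlier sources. The contour equation, the form of the parametrization and the choice of $\Omega$ are those of \cite{HM}, and the coefficients of our unknown $g$ appear as factors in \cite[Proposition 2]{HM}. That the linear problem decouples in terms of the normal displacement is known from \cite{Love,GHS,BHM}; see also \cite{RS}. The logarithm of a difference quotient is Grunsky's kernel \cite[Chapter 3]{P}, and the logarithm of a chord-arc ratio is isolated and estimated in \cite{CCG}. Algebras of summable Fourier transforms were used for vortex sheets by Duchon and Robert \cite{DR}, and general theorems on the analytic dependence of layer potentials on the boundary can be found in \cite{LR}. The final division by the amplitude is the argument of Crandall and Rabinowitz \cite{CR}. No result of these papers is needed below.

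\medskip
\noindent{\bf Notation.} The unit circle is $\T$, and $\fint=\frac1{2\pi i}\int_\T$. For a function $u$ of one variable we put
$$
\delta u\triangleq u(\xi)-u(w),\qquad u^*(w)\triangleq u(1/w).
$$
All our Laurent series have real coefficients, so that $u^*=\overline u$ on $\T$. Finally, $e_n(w)\triangleq\im(w^n)$.

\section{Formulation of the problem}

Let $\Phi:\T\to\partial D$ be a positively oriented regular parametrization of a smooth Jordan curve, and let $v$ be the velocity induced by $\chi_D$. Green's formula gives, at $z=\Phi(w)$,
$$
I(w)\triangleq\fint\frac{\delta\overline\Phi}{\delta\Phi}\,\Phi'(\xi)\,d\xi
=\frac1\pi\int_D\frac{dA(\zeta)}{\zeta-z}=-2i\,\overline{v(z)}.
$$
In the rotating frame, \eqref{euler} becomes $\operatorname{div}\big((v-i\Omega z)\chi_D\big)=0$, which means that $v-i\Omega z$ is tangent to $\partial D$. Since $w\Phi'(w)$ is a normal vector, $D$ is a V-state if and only if
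\begin{equation}\label{vstate}
\im\Big\{\big(2\Omega\,\overline{\Phi(w)}+I(w)\big)\,w\Phi'(w)\Big\}=0,\qquad w\in\T.
\end{equation}

To state the precise result, let $X_\alpha$ be the space of the functions in $C^{1+\alpha}(\T)$ of the form $\sum_{n\geq2}a_nw^n$ with $a_n\in\RR$, and set
$$
v_m(w)\triangleq\frac{w^{m+1}}{1-Q_mw^2}.
$$

\begin{Theo}\label{precise}
Let $m\geq3$ and $\alpha\in(0,1)$, and let $Z$ be any closed complement of $\RR v_m$ in $X_\alpha$. There exist $a>0$ and real analytic maps $Q:(-a,a)\to(0,1)$ and $\psi:(-a,a)\to Z$, with $Q(0)=Q_m$ and $\psi(0)=0$, such that
$$
w\in\T\longmapsto w+\frac{Q(\varepsilon)}{w}+\varepsilon v_m(w)+\varepsilon\psi(\varepsilon)(w)
$$
parametrizes the boundary of a V-state with angular velocity $\frac{1-Q(\varepsilon)^2}{4}$. This boundary is a real analytic Jordan curve, and it is not an ellipse when $\varepsilon\neq0$.
\end{Theo}

Theorem \ref{main} is contained in this statement. From now on we fix $m\geq3$ and a number $\rho>1$ with $Q_m\rho^2<1$, and we take $0<Q<\rho^{-2}$. We work in the real Banach spaces
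\begin{align*}
X&=\Big\{g=\sum_{n\geq1}g_nw^n\,:\ g_n\in\RR,\ \ \|g\|_X\triangleq\sum_{n\geq1}n|g_n|\rho^n<\infty\Big\},\\
Y&=\Big\{y=\sum_{n\geq1}y_ne_n\,:\ y_n\in\RR,\ \ \|y\|_Y\triangleq\sum_{n\geq1}|y_n|\rho^n<\infty\Big\}.
\end{align*}
To $Q$ and $g\in X$ we attach
\begin{equation}\label{ansatz}
\Phi=\phi+f,\qquad \phi(w)=w+\frac Qw,\qquad f(w)=\frac{w\,g(w)}{1-Qw^2},\qquad \Omega=\frac{1-Q^2}{4},
\end{equation}
and we denote by $F(Q,g)$ the left-hand side of \eqref{vstate}. On $\T$ we have $g=f\,\overline{w\phi'}$, so $\re g$ is the normal component of the displacement $f$, multiplied by $|\phi'|$.

\section{Analyticity of the functional}

Let $\cA$ be the real Banach algebra of the series
$$
u(\xi,w)=\sum_{j,l\in\ZZ}u_{jl}\,\xi^jw^l,\qquad u_{jl}\in\RR,\qquad
\|u\|\triangleq\sum_{j,l\in\ZZ}|u_{jl}|\,\rho^{|j|+|l|}<\infty.
$$
Its elements are holomorphic and bounded by their norm for $\rho^{-1}<|\xi|,|w|<\rho$. The maps $u\mapsto u(1/\xi,1/w)$ and $u\mapsto\fint u\,d\xi=\sum_lu_{-1,l}w^l$ are bounded on $\cA$. On functions of $w$ alone, the map $\im:\sum u_nw^n\mapsto\sum_{n\geq1}(u_n-u_{-n})e_n$ is bounded from $\cA$ to $Y$.

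Since $\|w^lg\|_X\leq(l+1)\rho^l\|g\|_X$ for $l\geq0$ and $Q\rho^2<1$, the function $f=\sum_{j\geq0}Q^jw^{2j+1}g$ belongs to $X$ and is analytic in $(Q,g)$. Next,
$$
\frac{\delta\phi}{\xi-w}=1-\frac{Q}{\xi w},\qquad
\frac{\delta f}{\xi-w}=\sum_{n\geq2}f_n\sum_{j=0}^{n-1}\xi^jw^{n-1-j},
$$
where the $f_n$ are the coefficients of $f$. The first quotient is inverted in $\cA$ by a geometric series, because $\|Q/(\xi w)\|=Q\rho^2<1$. The second has norm $\sum n|f_n|\rho^{n-1}\leq\|f\|_X$. Hence
$$
k\triangleq\frac{\delta f}{\delta\phi}\in\cA
$$
is analytic in $(Q,g)$ and linear in $g$. We choose a convex neighborhood $U$ of $(Q_m,0)$ in $(0,\rho^{-2})\times X$ on which $\|k\|<1$.

\begin{prop}\label{reg}
The following assertions hold for $(Q,g)\in U$.
\begin{enumerate}
\item The map $\Phi$ is a positively oriented regular parametrization of an analytic Jordan curve.
\item On $\T$ we have
\begin{equation}\label{key}
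I=Q\phi-\Phi^*-J,\qquad J(w)\triangleq\fint\log\big(1+k(\xi,w)\big)\,(\Phi^*)'(\xi)\,d\xi.
\end{equation}
\item The map $F:U\to Y$ is real analytic.
\end{enumerate}
\end{prop}

\begin{proof}
{\bf(1)} In the factorization
$$
\delta\Phi=(1+k)\,\delta\phi=(1+k)\Big(1-\frac Q{\xi w}\Big)(\xi-w),
$$
only the last factor can vanish on $\T\times\T$. Thus $\Phi$ is injective on $\T$ and $\Phi'$ has no zero there. The same is true with $tg$ in place of $g$ for $0\leq t\leq1$, so $\Phi$ has the orientation of $\phi$.

{\bf(2)} Fix $w\in\T$. The logarithmic derivative of the factorization is
$$
\frac{\Phi'(\xi)}{\delta\Phi}=\frac{\phi'(\xi)}{\delta\phi}+\partial_\xi\log(1+k).
$$
We multiply by $\delta\Phi^*$ and integrate the last term by parts, which gives
$$
I(w)=\fint\delta\Phi^*\,\frac{\phi'(\xi)}{\delta\phi}\,d\xi-J(w).
$$
The zeros of $\delta\phi$ are $\xi=w$, which is cancelled by $\delta\Phi^*$, and $\xi=Q/w$. As $\Phi^*(\xi)=Q\xi+1/\xi+f(1/\xi)$, the integrand is holomorphic for $|\xi|\geq1$. At infinity it has the expansion
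$$
\Big(Q\xi-\Phi^*(w)+O(\xi^{-1})\Big)\Big(\xi^{-1}+\phi(w)\,\xi^{-2}+O(\xi^{-3})\Big).
$$
The integral equals the coefficient of $\xi^{-1}$, which is $Q\phi(w)-\Phi^*(w)$.

{\bf(3)} By \eqref{key} and the choice of $\Omega$,
\begin{equation}\label{F}
F(Q,g)=\im\Big\{\Big(Q\phi-\frac{1+Q^2}{2}\,\Phi^*-J\Big)\,w\Phi'\Big\}.
\end{equation}
The functions $\phi$, $\Phi^*$, $\Phi'$ and $(\Phi^*)'(\xi)=-\xi^{-2}\Phi'(1/\xi)$ are analytic maps from $U$ to $\cA$. So is $\log(1+k)=\sum_{j\geq1}(-1)^{j-1}k^j/j$, since $\|k\|<1$. Formula \eqref{F} involves only products of these functions and the bounded linear maps $\fint$ and $\im$.
\end{proof}

\section{The linearized equation and the bifurcation}

The next statement contains Kirchhoff's theorem and all the spectral information that we need.

\begin{prop}\label{lin}
For $Q$ near $Q_m$ we have $F(Q,0)=0$ and
$$
\partial_gF(Q,0)\,g=\sum_{n\geq1}\mu_n(Q)\,g_n\,e_n,\qquad g\in X.
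$$
\end{prop}

\begin{proof}
Since $F$ is analytic, it is enough to expand \eqref{F} at a fixed point $w=e^{i\theta}$. We write $\simeq$ for equality up to $O(\|g\|_X^2)$. Then $J(w)\simeq\fint k\,(\phi^*)'(\xi)\,d\xi$. From $\xi\,\delta\phi=(\xi-w)(\xi-Q/w)$ and $\xi(\phi^*)'(\xi)=Q\xi-1/\xi$, together with \eqref{ansatz}, we get
$$
-k\,(\phi^*)'(\xi)=\frac{g(\xi)}{(\xi-w)(\xi-Q/w)}+f(w)\,\frac{Q\xi-1/\xi}{(\xi-w)(\xi-Q/w)}.
$$
The left-hand side is holomorphic for $1\leq|\xi|<\rho$, so we may integrate on a circle of radius $r\in(1,\rho)$. Inside this circle the first term on the right has at most two simple poles. Outside it the second term is holomorphic and equals $Qf(w)/\xi+O(\xi^{-2})$. As $w-Q/w=w\phi'(w)$, we obtain
$$
-J(w)\simeq\frac{g(w)-g(Q/w)}{w\phi'(w)}+Qf(w).
$$
Inserting this in \eqref{F}, and using $\im g(Q/w)=-\im g(Qw)$, yields
$$
F(Q,g)\simeq\im\big\{g(w)+g(Qw)\big\}+\im\Big\{\Big(Q\Phi-\frac{1+Q^2}{2}\,\overline\Phi\Big)w\Phi'\Big\}.
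$$
Because $w\Phi'=-i\partial_\theta\Phi$, the last term is
$$
\frac14\,\partial_\theta\Big((1+Q^2)|\Phi|^2-2Q\re\Phi^2\Big)=\frac14\,\partial_\theta\big|\Phi-Q\overline\Phi\big|^2.
$$
Now $\Phi-Q\overline\Phi=(1-Q^2)w+f-Q\overline f$ and $\re\{\overline w(f-Q\overline f)\}=\re\{(\overline w-Qw)f\}=\re g$, so that
\begin{equation}\label{quad}
\big|\Phi-Q\overline\Phi\big|^2=(1-Q^2)^2+2(1-Q^2)\re g+\big|f-Q\overline f\big|^2.
\end{equation}
Finally $\partial_\theta\re g=-\im(wg')$, and therefore
$$
F(Q,g)\simeq\im\Big\{g(w)+g(Qw)-\frac{1-Q^2}{2}\,wg'(w)\Big\}=\sum_{n\geq1}\mu_n(Q)\,g_n\,e_n(w).\qedhere
$$
\end{proof}

We conclude with the analytic implicit function theorem in Banach spaces \cite[Chapter 4]{BT}: if $H(s,x)$ is real analytic, $H(0,x_0)=0$ and $\partial_xH(0,x_0)$ is an isomorphism, then the zeros of $H$ near $(0,x_0)$ form the graph of a real analytic function $x(s)$.

\begin{proof}[Proof of Theorem \ref{precise}]
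$\bullet$ {\it Construction of the branch.} Let $X_0=\{u\in X:u_m=0\}$. Since $F(Q,0)=0$, the map
$$
H(s,Q,u)\triangleq\frac1s\,F\big(Q,s(w^m+u)\big)
$$
extends analytically to a neighborhood of $(0,Q_m,0)$ in $\RR\times\RR\times X_0$. By Proposition \ref{lin},
$$
H(0,Q,u)=\mu_m(Q)\,e_m+\sum_{n\neq m}\mu_n(Q)\,u_n\,e_n.
$$
This vanishes at $(Q_m,0)$, where its derivative is
$$
(q,u)\longmapsto q\,\mu_m'(Q_m)\,e_m+\sum_{n\neq m}\mu_n(Q_m)\,u_n\,e_n.
$$
Here $\mu_m'(Q_m)=m(Q_m^{m-1}+Q_m)>0$. The sequence $n\mapsto\mu_n(Q_m)$ is strictly decreasing, so it vanishes only at $n=m$, and $\mu_n(Q_m)/n\to-\frac{1-Q_m^2}{2}\neq0$. Thus $|\mu_n(Q_m)|/n$ lies between two positive constants for $n\neq m$, and the derivative is an isomorphism from $\RR\times X_0$ onto $Y$.

We obtain analytic functions $Q(s)$ and $u(s)$, with $Q(0)=Q_m$ and $u(0)=0$, such that $g=s(w^m+u(s))$ solves $F(Q(s),g)=0$ for small $s$. By Proposition \ref{reg}, the corresponding map $\Phi$ parametrizes the analytic boundary of a V-state with angular velocity $\frac{1-Q(s)^2}{4}$.

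$\bullet$ {\it The new boundaries are not ellipses.} Write $Q=Q(s)$. The ellipse $\cE_Q$ has the equation $|z-Q\overline z|=1-Q^2$. By \eqref{quad}, uniformly in $\theta$,
$$
\big|\Phi-Q\overline\Phi\big|^2-(1-Q^2)^2=2(1-Q^2)\,s\cos(m\theta)+O(s^2).
$$
For small $s\neq0$ this function has alternating signs at the points $\theta=j\pi/m$. So $\Phi(\T)$ is different from $\cE_Q$ and meets it in at least $2m\geq6$ points, whereas two distinct ellipses have at most four common points.

$\bullet$ {\it Normalization.} Denote by $f^s$ the displacement given by \eqref{ansatz} along the branch. It has no constant or linear term, and $X$ embeds continuously in $C^2(\T)$ because $\rho>1$. Hence $s\mapsto f^s$ is analytic with values in $X_\alpha$, and $f^s=sv_m+O(s^2)$. Let $\ell$ be the continuous linear form on $X_\alpha$ with kernel $Z$ and $\ell(v_m)=1$. We take $\varepsilon\triangleq\ell(f^s)=s+O(s^2)$ as the new parameter. Then $\psi(\varepsilon)\triangleq f^s/\varepsilon-v_m$ lies in $Z$, depends analytically on $\varepsilon$ and vanishes at $\varepsilon=0$.
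\end{proof}

\begin{rema}
For even $m$ the patches are symmetric about the origin, as was noticed in \cite{HM}. Indeed, replacing $g(w)$ by $g(-w)$ changes $\Phi(w)$ into $-\Phi(-w)$ and preserves the equation. The uniqueness in the implicit function theorem then forces $u(s)$ to be an even function of $w$, so $\Phi$ is odd.
\end{rema}

\end{document}
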